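\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\intr}{int}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title[The spaces that arise as end compactifications]{The spaces that arise as end compactifications of non-locally-finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"on proved that the vertices and ends of a connected graph form a compact $T_0$-space in the topology obtained by removing finite sets of vertices. We ask which compact spaces arise. For countable graphs, and more generally for graphs with a normal spanning tree, we characterise them up to homeomorphism. For arbitrary connected graphs we characterise their maximal Hausdorff quotients: these are exactly the rim-finite compact Hausdorff spaces with a separating null family of open sets. Countable graphs yield exactly the metrizable rim-finite compacta. We also show that, over ZF, Kr\"on's compactness theorems for vertex-ends and for edge-ends are each equivalent to the axiom of countable choice.
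\end{abstract}

\maketitle

\section{Introduction}

A connected locally finite graph becomes compact when its ends are added. This can be kept true in the presence of vertices of infinite degree, provided that such vertices are allowed to be limits as well. Cartwright, Soardi and Woess \cite{CSW} showed it for countable graphs and the ends defined by finite sets of edges. Kr\"on \cite[Theorem 1]{Kr} proved that the vertices of any connected graph $X$, together with its ends in the sense of Halin \cite{Ha64}, form a compact $T_0$-space $\wh X$, the \emph{vertex-compactification}. He deduced the compactness of the edge-topology for all connected graphs \cite[Theorem 2]{Kr}.

Later work has mostly used finer topologies, which are compact only for special graphs \cite{Di06} or after further points have been added \cite{Di17,KP18}. The ends alone form a zero-dimensional Hausdorff space. These spaces were characterised by Pitz \cite{Pi23}, building on a representation theorem of Kurkofka and Pitz \cite{KP21}; for edge-ends see \cite{Pi25,Re}. Closest to our subject are two constructions of quotients. Diestel and K\"uhn \cite{DK04} identify ends with the vertices that dominate them. Kurkofka \cite{Ku} studies the maximal Hausdorff quotient of the tangle compactification and notes that it can differ from the quotient given by finite sets of edges. To our knowledge neither the spaces $\wh X$ nor their Hausdorff quotients have been characterised.

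Our aim is to strengthen the conclusion `compact and $T_0$' until it has a converse. The space $\wh X$ is always sober, and it has a base of compact open sets with finite boundary which fall into compact open pieces when a vertex is removed. Among second countable spaces these properties characterise the vertex-compactifications. With one further condition, the existence of a suitable \emph{null family}, they characterise the vertex-compactifications of graphs with a normal spanning tree (Theorem~\ref{t:vertex}).

For the maximal Hausdorff quotient $HX$ of $\wh X$ no restriction on the graph is needed. A nonempty compact Hausdorff space is of the form $HX$ if and only if it has a base of sets with finite boundary and a separating null family of open sets (Theorem~\ref{t:hausdorff}). The second condition is automatic for metrizable spaces. Thus the circle and the Sierpi\'nski gasket occur, although the Hausdorff space associated with the edge-topology is always zero-dimensional.

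Kr\"on emphasises that his proof avoids Tychonoff's theorem. We determine exactly how much choice is needed: each of his two compactness theorems is equivalent to the axiom of countable choice (Theorem~\ref{t:choice}).

We do not characterise $\wh X$ itself for graphs without a normal spanning tree. Example~\ref{e:closed} shows that no additional condition which passes to closed subspaces can do this. The table summarises the classes of compact spaces that occur; the conditions (V1)--(V3) are stated in Section~\ref{s:properties}.

\begin{center}\small
\begin{tabular}{l|l|l}
graphs $X$ & spaces $\wh X$ & Hausdorff spaces $HX$\\ \hline
countable & (V1), (V2), second countable & rim-finite, metrizable\\
normally spanned & (V1), (V2), (V3) & rim-finite, separating null family\\
all & (V1), (V2) are necessary & rim-finite, separating null family
\end{tabular}
\end{center}

\section{Cuts, ends and normal trees}

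We largely follow the notation of \cite{Kr}. A graph $X=(VX,EX)$ is always nonempty, simple and connected, and components are identified with their vertex sets. For $e\subseteq VX$ let $\theta e$ be the set of vertices outside $e$ with a neighbour in $e$. We call $e$ a \emph{cut} if $\theta e$ is finite, and an \emph{edge-cut} if only finitely many edges leave $e$. The empty set is allowed. A \emph{region} is a nonempty connected cut.

A ray \emph{lies in} $e$ if all but finitely many of its vertices belong to $e$. Two rays belong to the same \emph{end} if they lie in the same cuts. For a cut $e$ let $\wh e$ consist of $e$ and the ends whose rays lie in $e$. The sets $\wh e$ are a base of the \emph{vertex-topology} on the set $\wh X$ of all vertices and ends. Using edge-cuts in place of cuts one obtains the edge-ends and the \emph{edge-topology}. The resulting space is a continuous image of $\wh X$ \cite[Lemma 7]{Kr}.

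The following facts are immediate, need no choice, and will be used without comment. The map $e\mapsto\wh e$ preserves finite unions and intersections of cuts. A connected set which meets $e$ and misses $\theta e$ is contained in $e$. For finite $S\subseteq VX$, the set $\wh X\setminus S$ is the disjoint union of the open sets $\wh C$, where $C$ runs through the components of $X-S$. Hence the regions yield a base, the vertices are closed points and form a dense set, and the topological boundary $\partial\wh e$ is contained in $\theta e$. An end is not in the closure of any other point. If $L\subseteq O\subseteq\wh X$ with $L$ compact and $O$ open, then $L\subseteq\wh e\subseteq O$ for some cut $e$. Compactness never includes the Hausdorff axiom.

A rooted spanning tree of $X$ is \emph{normal} if any two adjacent vertices of $X$ are comparable in its tree order. In this case $\lfloor t\rfloor=\{s\mid s\ge t\}$ is a component of $X-\{s\mid s<t\}$ for every vertex $t$. A set of vertices is \emph{dispersed} if every ray lies in a cut disjoint from it. From Section~\ref{s:properties} on we use the axiom of choice and three known results.
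\begin{itemize}
\item (Jung \cite{Ju}) A graph has a normal spanning tree if and only if its vertex set is a countable union of dispersed sets.
\item (Halin \cite{Ha78}) A graph which contains no subdivision of an infinite complete graph has a normal spanning tree.
\item (Diestel and K\"uhn \cite{DK03}) Suppose that a component $C(S)$ of $X-S$ is given for every finite $S\subseteq VX$, with $C(S')\subseteq C(S)$ whenever $S\subseteq S'$. Then some end lies in all sets $C(S)$.
\end{itemize}

\section{Compactness and countable choice}

In this section we work in ZF. As in \cite[Lemmas 3 and 6]{Kr} we exhaust the graph by cuts and then construct a ray. The standard submodularity of vertex-boundaries allows us to define these cuts without making choices.

\begin{lem}\label{l:canonical}
Let $\cI$ be a family of cuts which is closed under finite unions and contains every cut that is a subset of one of its members. Let $b$ be a subset of a member of $\cI$. Let $b^+$ be the intersection of those $e$ with $b\subseteq e\in\cI$ for which $|\theta e|$ is least. Then $b^+\in\cI$.
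\end{lem}

\begin{proof}
Let $k$ be the least value and $\cM$ the family of cuts attaining it. For cuts $e$ and $f$, the sets $\theta(e\cap f)$ and $\theta(e\cup f)$ are contained in $\theta e\cup\theta f$, and their intersection is contained in $\theta e\cap\theta f$. Hence
\[
|\theta(e\cap f)|+|\theta(e\cup f)|\le|\theta e|+|\theta f|,
\]
and $\cM$ is closed under finite intersections. If $\theta b^+$ contained $k+1$ vertices, one member $e$ of $\cM$ would therefore miss all of them. They would all belong to $\theta e$, which is impossible. So $b^+$ is a cut, and it belongs to $\cI$.
\end{proof}

\begin{thm}\label{t:choice}
The following statements are equivalent in ZF.
\begin{enumerate}
\item Every sequence of nonempty sets has a choice function.
\item The vertex-topology of every connected graph is compact.
\item The edge-topology of every connected graph is compact.
\end{enumerate}
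\end{thm}

\begin{proof}
Assume (1). Given an open cover of $\wh X$, let $\cI$ consist of the cuts $e$ for which $\wh e$ is covered by finitely many of its members. Then $\cI$ is as in Lemma~\ref{l:canonical}, and every point belongs to $\wh e$ for some $e\in\cI$. Call a set of vertices \emph{large} if no member of $\cI$ contains it, and suppose that $VX$ is large.

Fix a vertex $z$ and put $a_0=\{z\}^+$ and $a_{n+1}=(a_n\cup\theta a_n)^+$. These cuts belong to $\cI$ and exhaust $VX$. Every component of $X-a_n$ meets $\theta a_n$, so there are only finitely many. Consequently $X-a_0$ has a large component, and every large component of $X-a_n$ contains a large component of $X-a_{n+1}$. By (1) all these components together form a countable set. We thus obtain large components $C_0\supseteq C_1\supseteq\dots$ of $X-a_0, X-a_1,\dots$.

Using (1) twice more, choose vertices $x_n\in C_n$ and then paths in $C_n$ from $x_n$ to $x_{n+1}$. Their concatenation is a walk that visits each vertex finitely often. By always proceeding from the last visit to the current vertex we obtain a ray, which lies in every $C_n$. Its end belongs to $\wh e$ for some $e\in\cI$. For large $n$ we have $\theta e\subseteq a_n$ and hence $C_n\subseteq e$, a contradiction. This proves (2). Statement (3) follows from (2) by passing to a continuous image.

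Assume (3), and let $A_0,A_1,\dots$ be nonempty sets, which we may take to be disjoint. Join new vertices $s_n$ and $t_n$ to all elements of $A_n$, and join $t_n$ to $s_{n+1}$. The sets $e_n=A_n\cup\{s_n,t_n\}$ are edge-cuts in which no ray lies. They therefore partition the vertex set into infinitely many nonempty open sets. By compactness the graph has an edge-end, and hence a ray. This ray lies in no finite union of sets $e_n$, so it meets $A_n$ for all large $n$. For these $n$ we select its first vertex in $A_n$. Only finitely many choices remain.
\end{proof}

Tychonoff's theorem for Hausdorff spaces does not imply countable choice (see \cite{Je}). So it is not strong enough to prove either compactness theorem for all graphs.

\section{Properties of the vertex-compactification}\label{s:properties}

Let $Z$ be a topological space. A nonempty closed set is \emph{irreducible} if it is not the union of two proper closed subsets. The space is \emph{sober} if it is $T_0$ and every irreducible closed set is the closure of a point. We call $z\in Z$ a \emph{node} if $\{z\}$ is closed and, for every compact open set $U$, the set $U\setminus\{z\}$ is a disjoint union of compact open sets.

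A family of subsets of $Z$ is \emph{separating} if for any two distinct points some member contains exactly one of them. It is \emph{null} if, whenever $L\subseteq O$ with $L$ compact and $O$ open, only finitely many members meet both $L$ and $Z\setminus O$. In a compact metric space this says that for each $\varepsilon>0$ only finitely many members have diameter greater than $\varepsilon$. In locally compact spaces it is the condition that Arhangel'ski\u{\i} imposes on a regular base, cf.\ \cite[Section 5.4]{En}. We consider three conditions.
\begin{enumerate}
\item[(V1)] $Z$ is compact and sober, and its compact open sets form a base.
\item[(V2)] The nodes are dense, and the boundary of every compact open set is a finite set of nodes.
\item[(V3)] There is a separating null family of compact open sets such that every point which is not a node belongs to infinitely many of its members.
\end{enumerate}

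\begin{lem}\label{l:V12}
For every graph $X$ the space $\wh X$ satisfies {\rm(V1)} and {\rm(V2)}. Every vertex is a node, and the compact open sets are the finite unions of sets $\wh C$ with $C$ a region.
\end{lem}

\begin{proof}
Let $C$ be a region. Cuts of $X$ restrict to cuts of the subgraph induced on $C$. Hence $\wh C$ is a continuous image of the vertex-compactification of this subgraph, and it is compact. This gives the description of the compact open sets and shows that they form a base. Each of them has the form $\wh e$, so its boundary is a finite set of vertices. For a vertex $v$, the set $\wh e\setminus\{v\}$ is the disjoint union of the sets $\wh C$, where $C\subseteq e$ is a component of $X-(\theta e\cup\{v\})$. So $v$ is a node, and (V2) follows.

The space is $T_0$. Let $F$ be an irreducible closed set other than a single vertex. Finite sets of vertices are discrete, so $F\setminus S\neq\emptyset$ for every finite $S\subseteq VX$. Two disjoint open sets cannot both meet $F$. Hence $F\setminus S\subseteq\wh{C(S)}$ for a unique component $C(S)$ of $X-S$. By the theorem of Diestel and K\"uhn some end $\omega$ lies in all $C(S)$. A region $C$ is a component of $X-\theta C$, so $\wh C$ meets $F$ if and only if it contains $\omega$. Therefore $F$ is the closure of $\{\omega\}$.
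\end{proof}

\begin{lem}\label{l:V3}
If $X$ has a normal spanning tree, then $\wh X$ satisfies {\rm(V3)}.
\end{lem}

\begin{proof}
The sets $U_t=\wh{\lfloor t\rfloor}$ are compact and open. Let $L\subseteq\wh e\subseteq O$ for a cut $e$. If $U_t$ meets both $L$ and the complement of $O$, then $\lfloor t\rfloor$ meets $\theta e$. This holds for only finitely many $t$, so the family is null. An end in $U_t$ belongs to $U_{t'}$ for a child $t'$ of $t$. So every end belongs to infinitely many members, and since the family is null, one of them misses any given other point. Two vertices $s\not\ge t$ are separated by $U_t$.
\end{proof}

\section{The maximal Hausdorff quotient}

Let $q$ be the map which evaluates all continuous functions $\wh X\to[0,1]$, and let $HX$ be its image in the corresponding product of intervals. Then $HX$ is compact and Hausdorff, and $q\colon\wh X\to HX$ is closed and hence a quotient map. Every continuous map from $\wh X$ to a Hausdorff space has compact image and therefore factors through $q$.

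We call a space \emph{rim-finite} if every point has a neighbourhood base of compact sets with finite boundary. Conditions (V1) and (V2) imply this. For compact Hausdorff spaces it is the usual notion: the open sets with finite boundary form a base.

\begin{lem}\label{l:fibre}
If a fibre of $q$ is covered by two disjoint open sets, then it is contained in one of them. In particular, if $e$ is a cut, a fibre which meets $\wh e$ and misses $\theta e$ is contained in $\wh e$.
\end{lem}

\begin{proof}
Let $O_1$ and $O_2$ be disjoint open sets covering $q^{-1}(k)$. Choose a continuous $g\colon HX\to[0,1]$ with $g(k)=1$ that vanishes on the closed set $q(\wh X\setminus(O_1\cup O_2))$. Let $f$ be $g\circ q$ on $O_1$ and $0$ elsewhere. Then $f$ is continuous on each of the closed sets $\wh X\setminus O_1$ and $\wh X\setminus O_2$, which cover $\wh X$. So $f$ is continuous and thus constant on the fibre. Hence the fibre cannot meet both sets. For the second statement take $O_1=\wh e$ and $O_2=\wh X\setminus(\wh e\cup\theta e)$.
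\end{proof}

\begin{lem}\label{l:rim}
$HX$ is rim-finite.
\end{lem}

\begin{proof}
Let $O$ be an open neighbourhood of $k$ in $HX$. Choose a cut $e$ with $q^{-1}(k)\subseteq\wh e\subseteq q^{-1}(O)$. The open set $O'=HX\setminus q(\wh X\setminus\wh e)$ satisfies $k\in O'\subseteq O$, and it is contained in the closed set $q(\wh e\cup\theta e)$. The fibre of a boundary point of $O'$ therefore meets $\wh e\cup\theta e$ without being contained in $\wh e$. By Lemma~\ref{l:fibre} it meets $\theta e$. Thus $\partial O'\subseteq q(\theta e)$.
\end{proof}

In the next proof we pass to a quotient graph and take a good spanning tree of it. Kurkofka uses the same strategy for finite sets of edges, cf.\ \cite[Section 2]{Pi25}.

\begin{lem}\label{l:Hnull}
$HX$ has a separating null family of open sets.
\end{lem}

\begin{proof}
Let $G$ be the graph on the dense set $q(VX)$ in which two distinct points are adjacent if an edge of $X$ joins their fibres. It is connected. We need three properties of $G$.

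(a) \emph{If $A$ and $B$ are disjoint closed subsets of $HX$, then some finite set of vertices meets every path of $G$ from $A$ to $B$.} Choose a cut $e$ such that $\wh e$ contains $q^{-1}(A)$ and misses $q^{-1}(B)$. Consider a path which starts in $A$ and avoids $q(\theta e)$. By Lemma~\ref{l:fibre} and induction along the path, the fibres of all its vertices are contained in $\wh e$. So it does not reach $B$.

(b) \emph{An open set $O$ containing a vertex $u$ of $G$ contains all but finitely many neighbours of $u$.} Indeed, if $q^{-1}(u)\subseteq\wh e\subseteq q^{-1}(O)$, then these neighbours belong to $O\cup q(\theta e)$.

(c) \emph{For finite $S\subseteq VG$, the set $HX\setminus S$ is a disjoint union of open sets $O_C$, one for each component $C$ of $G-S$, with $O_C\cap VG=C$.} The open set $P=q^{-1}(HX\setminus S)$ is the union of the sets $\wh D\subseteq P$ with $D$ a region. Each such $q(D)$ is connected in $G-S$. Let $P_C$ be the union of those $\wh D\subseteq P$ for which $q(D)\subseteq C$. If two sets $\wh D$ meet, they have a vertex in common. So the $P_C$ partition $P$ into open sets. By Lemma~\ref{l:fibre} they are unions of fibres, and we can put $O_C=q(P_C)$.

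Suppose that infinitely many internally disjoint paths join two vertices $u$ and $v$ of $G$. Take disjoint closed neighbourhoods $A$ and $B$ of $u$ and $v$. By (b), deleting $u$ and $v$ leaves infinitely many disjoint paths from $A$ to $B$, contrary to (a). Halin's theorem now gives a normal spanning tree of $G$. For $t\in VG$ let $U_t$ be the set $O_C$ belonging to $S=\{s\mid s<t\}$ and $C=\lfloor t\rfloor$.

Let $L\subseteq O$ with $L$ compact and $O$ open, and take disjoint closed neighbourhoods $A$ of $L$ and $B$ of $HX\setminus O$. If $U_t$ meets both $L$ and $HX\setminus O$, then by density the connected set $\lfloor t\rfloor$ meets $A$ and $B$. So it meets the finite set from (a). This holds for only finitely many $t$, and the family is null.

Two vertices $s\not\ge t$ are separated by $U_t$. Let $k\in U_t$ be a point outside $VG$. By (c) it belongs to $O_C$ for a component $C$ of $G-\{s\mid s\le t\}$. The open set $O_C\cap U_t$ contains a vertex, so $C=\lfloor t'\rfloor$ for a child $t'$ of $t$, and $k\in U_{t'}$. Starting from the root we see that every point outside $VG$ belongs to infinitely many members. As the family is null, one of them misses any given other point.
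\end{proof}

\section{The construction of a graph from a space}\label{s:graph}

In this section $Z$ is a nonempty compact rim-finite space, not necessarily Hausdorff. We shall repeatedly use the following observation. Let $W$ be open and $Y\subseteq W$, and let $W\setminus Y$ be partitioned into open sets. Then
\begin{equation}\label{eq:finite}
\text{a compact set which misses $Y\cup\partial W$ meets only finitely many parts,}
\end{equation}
because the parts and $Z\setminus\overline W$ are disjoint open sets that cover it.

\begin{defn}
A \emph{dissection} of $Z$ is a rooted tree whose elements are nonempty open subsets of $Z$, called \emph{cells}, and whose root is $Z$. With every cell $W$ a finite nonempty set $Y_W\subseteq W$ of closed points is given, and we require the following.
\begin{enumerate}
\item[(D1)] The children of $W$ partition $W\setminus Y_W$.
\item[(D2)] Some compact subset of $W$ contains all but finitely many children of $W$.
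\item[(D3)] The family of all cells is null.
\end{enumerate}
A \emph{branch} is an infinite sequence $Z=W_0,W_1,\dots$ in which each cell is a child of the preceding one.
\end{defn}

Fix a dissection. Let $V$ be the union of the disjoint sets $Y_W$, and put $V_W=V\cap W$ and $F_W=Y_W\cup\partial W$. Thus $V_W$ is the union of the sets $Y_{W'}$ over all cells $W'\subseteq W$. A point of $V$ belongs to finitely many cells, and every other point belongs to all cells of a unique branch. For a child $W'$ of $W$ we have $\partial W'\subseteq F_W$. By induction, $F_W$ is contained in the union of the sets $Y_P$ over the cells $P\supseteq W$. In particular it is a finite subset of $V$.

For $s\in F_W$ choose a compact neighbourhood $N_{W,s}$ of $s$ which contains no other point of $F_W$. Call a child $W'$ of $W$ \emph{exceptional} if it misses $N_{W,y}$ for all $y\in Y_W$. There are only finitely many exceptional children. To see this, remove the interiors of these neighbourhoods from the compact set in (D2) and apply \eqref{eq:finite}. For a child $W'$ of $W$ let
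\[
S_{W'}=\{s\in F_W\mid N_{W,s}\cap W'\neq\emptyset\},
\]
and add $Y_W$ to this set if $W'$ is exceptional. Then $\partial W'\subseteq S_{W'}\subseteq F_W$, and $S_{W'}$ meets $Y_W$. Put $S_Z=\emptyset$.

The \emph{graph of the dissection} is the graph $X$ on $V$ in which, for every cell $W$, each vertex of $Y_W$ is joined to all other vertices of $Y_W\cup S_W$. Graphs modelled on a tree in a similar way are used to represent end spaces in \cite{KP21}.

\begin{lem}\label{l:structure}
\mbox{}
\begin{enumerate}
\item Every $V_W$ is a region with $\theta V_W=S_W$. An edge leaving $V_W$ ends in $\partial W$ or starts in $Y_W$.
\item The ends of $X$ correspond bijectively to the branches. For a branch $(W_n)$, the sets $\wh{V_{W_n}}$ are a neighbourhood base of its end.
\item $X$ is connected and has a normal spanning tree.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $Y_W$ are complete, and for a child $W'$ of $W$ there is an edge between $Y_{W'}$ and $Y_W$. So $V_W$ is connected. An edge leaving $V_W$ joins $Y_P$ to some $s\in S_P\setminus W$, where $P\subseteq W$ is a cell. If $P\neq W$, then $s$ is in the closure of the parent of $P$, and hence $s\in\partial W\subseteq S_W$. This proves (1).

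By (1) the components of $V_W\setminus Y_W$ are the sets $V_{W'}$ with $W'$ a child of $W$. So every ray lies in all sets $V_{W_n}$ of exactly one branch. Every branch occurs, since vertices $y_n\in Y_{W_n}\cap S_{W_{n+1}}$ form a ray. If $e$ is a cut, then for large $n$ the set $V_{W_n}$ misses $\theta e$ and is thus contained in $e$ or disjoint from $e$. This gives (2). It also shows that the union of the sets $Y_W$ on any one level of the tree is dispersed. Now (3) follows from Jung's theorem.
\end{proof}

\begin{lem}\label{l:vertices}
Let $v\in V$. For a family $\cA$ of cells put
\[
\cA_Z=\{v\}\cup\bigcup_{W\in\cA}W\qquad\text{and}\qquad \cA_X=\{v\}\cup\bigcup_{W\in\cA}\wh{V_W}.
\]
\begin{enumerate}
\item For every open $O\ni v$ in $Z$ there is a family $\cA$ such that $\cA_Z\subseteq O$ and $\cA_X$ is a neighbourhood of $v$ in $\wh X$.
\item For every cut $e\ni v$ there is a family $\cA$ such that $\cA_X\subseteq\wh e$ and $\cA_Z$ is a neighbourhood of $v$ in $Z$.
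\end{enumerate}
\end{lem}

\begin{proof}
In both parts we choose a finite subtree $\cT$ which includes all cells containing $v$. Let $Y$ be the union of the sets $Y_P$ with $P\in\cT$, and let $\cM$ consist of the cells outside $\cT$ whose parent is in $\cT$. Then $\cM$ partitions $Z\setminus Y$, and the sets $V_W$ with $W\in\cM$ are the components of $X-Y$.

(1) Take a compact neighbourhood $L\subseteq O$ of $v$. Let $\cT$ consist of the cells that contain $v$ or meet both $L$ and $Z\setminus O$. It is finite by (D3). Let $\cA$ consist of the cells in $\cM$ that meet $L$. Then $\cA_Z\subseteq O$. We show that $f=V\cap\cA_Z$ is a cut, which suffices because then $\cA_X=\wh f$.

A vertex of $\theta f\setminus Y$ is a neighbour of $v$ in a cell $W\in\cM$ that misses $L$. Since $v\notin\partial W$, Lemma~\ref{l:structure} shows that it belongs to the finite set $Y_W$ and that $v\in S_W$. If $P\in\cT$ is the parent of $W$, then $W$ is exceptional or meets the compact set $N_{P,v}\setminus\intr L$. This set misses $F_P$. By \eqref{eq:finite} there are only finitely many such $W$.

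(2) Let $\cT$ consist of the cells that meet $\theta e\cup\{v\}$, and let $\cA=\{W\in\cM\mid v\in S_W\}$. For $W\in\cA$ the set $V_W\cup\{v\}$ is connected and misses $\theta e$. Hence $\cA_X\subseteq\wh e$.

For each $P\in\cT$ some neighbourhood of $v$ misses all children of $P$ in $\cM\setminus\cA$. If $v\in F_P$, take $N_{P,v}$. If $v\notin\overline P$, take $Z\setminus\overline P$. Otherwise take the child of $P$ containing $v$, which belongs to $\cT$. Intersect these finitely many neighbourhoods and remove the closed set $Y\setminus\{v\}$. The result is a neighbourhood of $v$ contained in $\cA_Z$.
\end{proof}

\begin{lem}\label{l:recognition}
Let $X$ be the graph of a dissection of $Z$.
\begin{enumerate}
\item If $Z$ is sober and all cells are compact, then $\wh X$ is homeomorphic to $Z$.
\item If $Z$ is Hausdorff, then $HX$ is homeomorphic to $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
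In both cases we extend the identity on $V$ to a map $\pi\colon\wh X\to Z$. Let $\omega$ be the end of a branch $(W_n)$.

(1) The intersection of the $W_n$ is nonempty by the following standard argument. By compactness of the $W_n$ and Zorn's lemma there is a minimal closed set meeting all of them. It is irreducible, since each proper closed subset misses $W_n$ for large $n$. So it is the closure of a point $z$, and $z$ belongs to every $W_n$.

By (D3), applied with $L=\{z\}$, the $W_n$ form a neighbourhood base at any such point $z$. As $Z$ is $T_0$, there is only one, and we put $\pi(\omega)=z$. Then $\pi$ is a bijection which maps $\wh{V_W}$ onto $W$ for every cell $W$. It matches the neighbourhoods of ends by Lemma~\ref{l:structure} and those of vertices by Lemma~\ref{l:vertices}.

(2) Choose $z\in\bigcap_n\overline{W_n}$. Every compact neighbourhood of $z$ meets all $W_n$. By (D3) and regularity, every neighbourhood of $z$ therefore contains $\overline{W_n}$ for large $n$. So $z$ is unique, and we put $\pi(\omega)=z$. The map $\pi$ is surjective and sends $\wh{V_W}$ into $\overline W$. Hence it is continuous at the ends. It is continuous at the vertices by Lemma~\ref{l:vertices}(1) and regularity.

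Since boundaries of cells are contained in $V$, a point outside $V$ has only one preimage. Suppose that $\pi(\omega)=v\in V$, and let $e$ be a cut containing $v$. For large $n$ we have $v\in\partial W_n\subseteq S_{W_n}$, and the connected set $V_{W_n}\cup\{v\}$ misses $\theta e$. So $\omega\in\wh e$. Thus every neighbourhood of $v$ contains $\omega$, and $q(\omega)=q(v)$. We have shown that $q$ is constant on the fibres of $\pi$. As $\pi$ factors through $q$, it induces a continuous bijection $HX\to Z$ of compact Hausdorff spaces.
\end{proof}

\begin{exmp}\label{e:farey}
Dissect $[0,1]$ by removing first $\{0,1\}$ and then the midpoint of each remaining interval. If the sets $N_{W,s}$ are small, the graph $X$ has the dyadic rationals in $[0,1]$ as its vertices, and its edges join $k2^{-n}$ to $(k+1)2^{-n}$. This is one half of the Farey graph, and $HX$ is an arc.
\end{exmp}

\section{Existence of dissections}

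\begin{lem}\label{l:refine}
Let $W$ be an open subset of a rim-finite space, let $Y\subseteq W$, and suppose that $F=Y\cup\partial W$ is a finite set of closed points. Every partition of $W\setminus Y$ into open sets can be made null by dividing each part into finitely many open sets.
\end{lem}

\begin{proof}
For $s\in F$ choose a compact neighbourhood $N_s$ with finite boundary and with $N_s\cap F=\{s\}$. Finitely many parts meet one of the sets $\partial N_s$, and we leave these unchanged. We divide every other part according to membership in the sets $N_s$. The resulting pieces are open.

Let $L\subseteq O$ with $L$ compact and $O$ open. The set
\[
L'=\Bigl(L\setminus\bigcup_{s\in F\cap L}\intr N_s\Bigr)\cup\bigcup_{s\in F\cap L}(N_s\setminus O)
\]
is compact and misses $F$. By \eqref{eq:finite} it meets only finitely many pieces. A piece that meets $L$ and misses $L'$ meets $N_s$ for some $s\in F\cap L$. It is then contained in $N_s$, and hence in $O$.
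\end{proof}

For a family $\cU$ we write $\cU(A)$ for the family of members containing the set $A$, and $\cU(z)$ for $\cU(\{z\})$. If $\cU$ is separating, then $z$ is determined by $\cU(z)$.

\begin{lem}\label{l:sigma}
If a compact Hausdorff space has a separating null family $\cU$ of open sets, then every open subset $O$ is a disjoint union of $\sigma$-compact open sets.
\end{lem}

\begin{proof}
For a $\sigma$-compact open set $B\subseteq O$ let $\cU_B$ consist of the members that meet both $B$ and its complement. This family is countable, because $\cU$ is null. Call $B$ \emph{full} if
\begin{enumerate}
\item no $U\in\cU_B$ satisfies $\overline U\subseteq O$, and
\item $B$ contains every $z\in O$ for which $\cU(z)$ is a finite subfamily of $\cU_B$.
\end{enumerate}
Every point of $O$ belongs to a full set. Indeed, start with a $\sigma$-compact open neighbourhood $B_0\subseteq O$. Given $B_n$, there are countably many compact sets $\overline U\subseteq O$ with $U\in\cU_{B_n}$, and countably many $z\in O$ for which $\cU(z)$ is a finite subfamily of $\cU_{B_n}$. Include all of them, together with $B_n$, in a $\sigma$-compact open set $B_{n+1}\subseteq O$. The union $B$ of the $B_n$ is full, since each member of $\cU_B$ belongs to $\cU_{B_n}$ for all large $n$.

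Every union of full sets is closed in $O$. For suppose that $z\in O$ belongs to the closure of such a union but not to the union. If $\cU(z)$ is infinite, then by nullness and regularity some $U\in\cU(z)$ has $\overline U\subseteq O$. This $U$ meets one of the full sets $B$, contrary to (1). If $\cU(z)$ is finite, the neighbourhood $O\cap\bigcap\cU(z)$ of $z$ meets one of the full sets $B$. Then $\cU(z)\subseteq\cU_B$, contrary to (2).

Now well-order the full sets and remove from each the union of its predecessors. The remainders are open and $\sigma$-compact, and they partition $O$.
\end{proof}

\begin{lem}\label{l:existence}
Let $Z$ be a nonempty space.
\begin{enumerate}
\item If $Z$ satisfies {\rm(V1)} and {\rm(V2)}, and is second countable or satisfies {\rm(V3)}, then it has a dissection with compact cells.
\item If $Z$ is compact, Hausdorff and rim-finite, and has a separating null family of open sets, then it has a dissection.
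\end{enumerate}
\end{lem}

\begin{proof}
In case (1) we call the nodes \emph{admissible points} and the compact open sets \emph{test sets}. In case (2) all points are admissible, and the test sets are the open sets with finite boundary. In both cases the admissible points are closed points and form a dense set, and the boundary of a test set is a finite set of admissible points.

\emph{The recursion.} We construct the cells level by level, starting from $Z$. They will be compact in case (1) and $\sigma$-compact in case (2). Each cell $W$ receives a sequence $A_0(W),A_1(W),\dots$ of test sets and at most one \emph{marked} admissible point of $W$, by rules given below.

Let $W$ be a cell on level $n$, let $Z=W_0,\dots,W_n=W$ be the path from the root, and put $\cA=\{A_j(W_i)\mid i,j\le n\}$. Choose a finite nonempty set $Y_W\subseteq W$ of admissible points that contains the marked point, if there is one, and $W\cap\partial A$ for all $A\in\cA$.

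In case (1), removing the nodes of $Y_W$ one at a time gives a partition of $W\setminus Y_W$ into compact open sets. In case (2), Lemma~\ref{l:sigma} gives a partition into $\sigma$-compact open sets. In this case take a compact neighbourhood $M\subseteq W$ of $Y_W$. The $\sigma$-compact set $W\setminus\intr M$ meets countably many parts, which we merge into one. All other parts are contained in $M$.

In both cases divide the parts according to membership in the sets of $\cA$. This gives open sets by the choice of $Y_W$. Then apply Lemma~\ref{l:refine}, and let the nonempty pieces be the children of $W$. Each is closed in its part, and hence compact or $\sigma$-compact, respectively. Its boundary is contained in $Y_W\cup\partial W$ and so is again a finite set of closed points. Conditions (D1) and (D2) hold, and the children of $W$ form a null family. Moreover, along any branch $(W_n)$,
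\begin{equation}\label{eq:test}
\text{each set $A_j(W_i)$ contains or misses $W_n$ for all large $n$.}
\end{equation}

\emph{The rules.} If in case (1) the space is second countable, it has only countably many compact open sets. We let these be the test sets of every cell and mark no points.

In the remaining cases let $\cU$ be the given null family. At most one point $z\in W$ satisfies $\cU(z)=\cU(W)$. If there is one, we mark it and let the test sets of $W$ be empty. In case (1) this point is indeed a node. If $W=\{z\}$, this follows from density. Otherwise $\cU(W)$ is finite, since $\cU$ is null and $Z$ is $T_0$, and (V3) applies.

If there is no such point, then $W$ is covered by $\cU\setminus\cU(W)$. We cover $W$ by test sets each of which is contained in a member of $\cU\setminus\cU(W)$, using finitely many in case (1) and countably many in case (2). These \emph{covering sets} are put into the sequence of $W$, with repetitions if necessary. In case (2) we also put in, for each $s\in\partial W$, a test set $B_s\ni s$ with $\overline{B_s}\cap\partial W=\{s\}$.

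\emph{Proof of {\rm(D3)}.} Let $L\subseteq O$ with $L$ compact and $O$ open. The cells that meet both $L$ and $Z\setminus O$ form a subtree in which every cell has finitely many children. If there are infinitely many of them, K\"onig's lemma gives a branch $(W_n)$ of such cells. Under the first rule this contradicts \eqref{eq:test}, because some compact open set $A$ satisfies $L\subseteq A\subseteq O$.

Under the second rule, every member of $\cU(W_n)$ meets both $L$ and $Z\setminus O$. So the increasing sequence $\cU(W_n)$ is constant from some index $m$ on. The cell $W=W_{m+1}$ has no marked point, for such a point would also be marked in $W_m$ and would belong to $Y_{W_m}$. No covering set of $W$ contains any $W_n$, since $\cU(W_n)\subseteq\cU(W)$. By \eqref{eq:test} each covering set misses $W_n$ for large $n$.

In case (1) this is impossible, as finitely many of these sets cover $W$. In case (2) it shows that $Q=\bigcap_n\overline{W_n}$ is contained in $\partial W$. By compactness $Q$ contains a point $s\in L$ and a point $s'\notin O$. The set $B_s$ meets every $W_n$, so by \eqref{eq:test} it contains one of them. Hence $s'\in\overline{B_s}\cap\partial W=\{s\}$, a contradiction.
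\end{proof}

\section{The characterisations}

\begin{thm}\label{t:vertex}
The vertex-compactification of every connected graph satisfies {\rm(V1)} and {\rm(V2)}. For a nonempty space $Z$ the following hold.
\begin{enumerate}
\item $Z$ is homeomorphic to the vertex-compactification of a countable connected graph if and only if it is second countable and satisfies {\rm(V1)} and {\rm(V2)}.
\item $Z$ is homeomorphic to the vertex-compactification of a graph with a normal spanning tree if and only if it satisfies {\rm(V1)}, {\rm(V2)} and {\rm(V3)}.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity follows from Lemmas~\ref{l:V12} and~\ref{l:V3}, together with the fact that a countable graph has countably many regions. Sufficiency follows from Lemmas~\ref{l:existence}(1), \ref{l:recognition}(1) and \ref{l:structure}(3). If $Z$ is second countable, each level of a dissection has countably many cells, so its graph is countable.
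\end{proof}

\begin{cor}
Let $Z$ be a nonempty space in which every point has finite closure, for instance a $T_1$-space. Then $Z$ is homeomorphic to the vertex-compactification of a connected graph if and only if it satisfies {\rm(V1)}, {\rm(V2)} and {\rm(V3)}.
\end{cor}

\begin{proof}
Suppose that $X$ contains a subdivided infinite complete graph, and take a ray through infinitely many of its branch vertices. A cut containing one branch vertex contains all but finitely many, so the ray lies in it. The closure of the end of this ray therefore contains all branch vertices. Hence, if $\wh X$ is homeomorphic to $Z$, then $X$ has a normal spanning tree by Halin's theorem. Now apply Theorem~\ref{t:vertex}.
\end{proof}

\begin{thm}\label{t:hausdorff}
Let $K$ be a nonempty compact Hausdorff space.
\begin{enumerate}
\item $K$ is homeomorphic to $HX$ for some connected graph $X$ if and only if it is rim-finite and has a separating null family of open sets. The graph can be chosen to have a normal spanning tree.
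\item $K$ is homeomorphic to $HX$ for some countable connected graph $X$ if and only if it is rim-finite and metrizable.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), necessity follows from Lemmas~\ref{l:rim} and~\ref{l:Hnull}, and sufficiency from Lemmas~\ref{l:existence}(2), \ref{l:recognition}(2) and \ref{l:structure}(3).

If $X$ is countable, the images of a countable base of $\wh X$ form a countable network of $HX$. A compact Hausdorff space with a countable network is metrizable \cite[Sections 3.1 and 4.2]{En}. Conversely, let $K$ be metric and rim-finite. Choose for each $n\ge1$ a finite cover by open balls of radius $1/n$. Together these balls form a separating null family. So $K$ has a dissection, and its graph is countable as before.
\end{proof}

\begin{exmp}
Every regular curve, that is, every rim-finite metric continuum, is of the form $HX$ with $X$ countable. This includes the circle, all dendrites and the Sierpi\'nski gasket. The Sierpi\'nski carpet and the disc occur for no graph. If $e$ is an edge-cut, the indicator function of $\wh e$ is continuous on $\wh X$. So whenever $HX$ is connected, the edge-topology of $X$ is indiscrete.
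\end{exmp}

\begin{exmp}
The null families cannot be omitted from Theorems~\ref{t:vertex} and~\ref{t:hausdorff}. The ordinal space $[0,\omega_1]$ is compact, Hausdorff and zero-dimensional, and its isolated points are dense. It is thus rim-finite and satisfies (V1) and (V2). Its open subset $[0,\omega_1)$ is countably compact and not $\sigma$-compact, so the conclusion of Lemma~\ref{l:sigma} fails. Hence $[0,\omega_1]$ is not of the form $HX$. Being Hausdorff, it is not of the form $\wh X$ either.
\end{exmp}

\begin{exmp}\label{e:closed}
We construct a closed subspace $Z$ of a vertex-compactification which satisfies (V1) and (V2) but is not a vertex-compactification. Therefore no property inherited by closed subspaces can be added to (V1) and (V2) so as to characterise the spaces $\wh X$ of all graphs.

Let $T$ be the set of finite $0$--$1$ sequences, two of them being adjacent if one properly extends the other. For every infinite $0$--$1$ sequence $x$ add a ray $h_{x,0},h_{x,1},\dots$, and join $h_{x,n}$ to the initial segment of $x$ of length $n$. Call this graph $X$. Let $Z$ be obtained from $\wh X$ by deleting the isolated points $h_{x,n}$ with $n\ge1$. The closed subspace $Z$ inherits (V1). Its compact open sets are the traces of those of $\wh X$, so the remaining vertices are nodes. They are dense, because every infinite region of $X$ meets $T$. Thus (V2) holds. For finite $S\subseteq T$ the graph $X-S$ has finitely many components, and hence $Z\setminus S$ is compact.

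Suppose that $Z=\wh{X'}$ for a graph $X'$. Every end of $X$ has the empty sequence in its closure, so it is an end of $X'$. Every $t\in T$ is in the closure of another point, so it is a vertex of $X'$. The isolated points $h_{x,0}$ are vertices of finite degree in $X'$.

For $t\in T$, the extensions of $t$ in $T$ together with all $h_{x,n}$ for which $x$ extends $t$ form a region $e_t$ of $X$. The set $\wh{e_t}\cap Z$ is compact and open, so $e_t\cap Z$ is a cut of $X'$. If $h_{x,0}$ is adjacent in $X'$ to some $h_{y,0}$, then it belongs to the vertex-boundary of one of these countably many cuts. So all but countably many $h_{x,0}$ have their neighbours in $T$, and infinitely many have the same finite set $S\subseteq T$ of neighbours. But then $X'-S$ has infinitely many components, and $Z\setminus S$ is not compact.
\end{exmp}

\end{document}
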